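\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\e}{\epsilon}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}

\begin{document}
\title{Exclusion of Type II blow-up about a fixed center\\ for the axisymmetric Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Axisymmetric solutions of the Navier-Stokes equations in $\R^3$ cannot blow up at the scale invariant rate. We consider Type II blow-up, in which the velocity has size $m(t)/\ell(t)$ in a core of radius $\ell(t)$ and the Reynolds number $m(t)$ tends to infinity at an arbitrary rate. Suppose the rescaled velocity decays like $|y|^{-1}$, stays away from zero, and has a radial component which is H\"older continuous at the axis with exponent greater than $1/2$. We prove that no such singularity forms about a fixed center. For Lipschitz profiles, the core must be more than $m^{1/2-\e}$ core radii away from the singular point along a sequence of times. For profiles bounded in a weighted $C^3$ norm, blow-up is excluded for every motion of the center.
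\end{abstract}

\section{Introduction}

We study the incompressible Navier-Stokes equations
\begin{equation}\tag{N-S}\label{nse}
\pd_t v+(v\cdot\nb)v+\nb p=\Delta v,\qquad \div v=0,
\end{equation}
in $\R^3\times[-T_0,0)$. A solution is {\it axisymmetric} if, in cylindrical coordinates $r,\theta,z$,
\[
v=v_r(r,z,t)e_r+v_\theta(r,z,t)e_\theta+v_z(r,z,t)e_z .
\]
By a {\it strong solution} we mean one which belongs to $C([-T_0,0);H^k(\R^3))$ for every $k$ and has $rv_\theta(\cdot,-T_0)\in L^\infty$. We write $B(x_0,R)$ for a ball and $B_R=B(0,R)$. The origin is {\it regular} if $v$ is bounded in $B_R\times(-R^2,0)$ for some $R>0$, and {\it singular} otherwise.

Chen, Strain, Tsai and Yau \cite{CSTY,CSTY2} and Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS} ruled out axisymmetric singularities obeying the Type I bound
\begin{equation}\label{typeI}
|v(x,t)|\le \frac{C_*}{|x|+\sqrt{-t}} .
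\end{equation}
In this paper the constant $C_*$ is replaced by a function $m(t)$, which may grow at any rate, and $\sqrt{-t}$ by a length $\ell(t)$, which may shrink at any rate.

A {\it frame} is a triple $(m,\ell,\xi)$ of functions on $(-T_0,0)$ such that $m\ge1$ is nondecreasing, $\ell>0$ is nonincreasing, and $\xi$ is locally Lipschitz with $|\xi'|\le m/\ell$. The {\it core} is the ball of radius $\ell(t)$ about $a(t)=(0,0,\xi(t))$. The last condition says that its center moves no faster than the velocity scale $m/\ell$. We set
\[
\rho(x,t)=|x-a(t)|+\ell(t).
\]

\begin{theorem}\label{main}
Let $v$ be an axisymmetric strong solution of \eqref{nse}. Fix $\eta>0$ and
\begin{equation}\label{exponents}
\tfrac12<\al\le1,\qquad \sigma=\frac{2\al-1}{1+\al},\qquad 0\le 2h<\kappa<\sigma-3h .
\end{equation}
Suppose there is a frame such that, for all $t\in(-T_0,0)$,
\begin{gather}
|v|\le\frac m\rho,\qquad |v_r|\le\frac m\rho\Big(\frac r\rho\Big)^{\al}\qquad\text{in }B_1,\label{upper}\\
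\int_{B(a,\ell)}|v_r|\,dx\ge\eta\, m^{1-h}\ell^2,\label{lower}\\
|\xi|\le m^\kappa\ell .\label{center}
\end{gather}
Then the origin is regular. No smallness is assumed for $m$ or for $rv_\theta$.
\end{theorem}

Condition \eqref{lower} says that the upper bound is attained in the mean, up to the factor $\eta m^{-h}$. Condition \eqref{center} holds in particular for the fixed center $\xi\equiv0$. Nothing is assumed about the speed of the collapse, nor about the vorticity or the derivatives of $v$.

The theorem can be restated in terms of the {\it profile}
\[
V(y,t)=\frac{\ell(t)}{m(t)}\,v\big(a(t)+\ell(t)y,\,t\big).
\]
The bounds \eqref{upper} say that $|V|\le(1+|y|)^{-1}$ and that $V_r$ is H\"older continuous at the axis, with the corresponding weight.

\begin{corollary}\label{cor}
Let $v$ be an axisymmetric strong solution which is singular at the origin, and let \eqref{upper} hold in some frame, with $1/2<\al\le1$. Suppose there is no sequence $t_n\uparrow0$ for which $V(\cdot,t_n)\to0$ in the sense of distributions. Then
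\[
\limsup_{t\uparrow0}\frac{|\xi(t)|}{m(t)^\kappa\ell(t)}=\infty\qquad\text{for every }\kappa<\frac{2\al-1}{1+\al}.
\]
\end{corollary}

For example, consider asymptotically self-similar blow-up
\[
v\approx(-t)^{-\mu}V\big(x/(-t)^{\nu}\big),\qquad \mu>\nu>0,
\]
with a nonzero profile and the bounds \eqref{upper}. The corollary excludes this for all $\mu$ and $\nu$. It also excludes discretely self-similar and slowly modulated versions, and logarithmic corrections to \eqref{typeI}, as long as the profile stays away from zero and the frame is monotone.

If the profile has three bounded derivatives, a much simpler argument removes every restriction on the center.

\begin{theorem}\label{smooth}
Let $v$ be an axisymmetric strong solution of \eqref{nse}. Let $m\ge1$ be nondecreasing, and let $\ell>0$ and $\xi$ be arbitrary functions. Suppose that $|v|\le m/\rho$ and $|\nb^3v|\le m/\rho^4$ in $\R^3\times(-T_0,0)$, and that \eqref{lower} holds with $h=0$. Then the origin is regular.
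\end{theorem}

The low regularity in Theorem \ref{main} matters. A strain of size $m/\ell^2$ concentrates the swirl in a Burgers vortex of radius $\ell m^{-1/2}$. A profile containing such a vortex can be uniformly Lipschitz, but it is not bounded in any $C^{1,\gamma}$.

These results are conditional, and they do not settle the regularity problem for axisymmetric flows. They leave open a core which travels many diameters along the axis while carrying a thin vortex. They also leave open flows with several widely separated scales, for which no frame satisfies both \eqref{upper} and \eqref{lower}.

We now describe earlier work. Solutions without swirl are globally regular \cite{Lad,UY}, and in general singular points lie on the axis \cite{CKN}. The Type I theorem was localized in \cite{SS} and extended to other critical norms in \cite{LZ,Ser20,OP}. Later improvements allow $C_*$ to grow like a small power of an iterated logarithm \cite{Pan,CTZ}. Regularity also follows from logarithmic decay of $rv_\theta$ at the axis \cite{Wei,Pal}, or from a one-sided Type I bound on $v_r$ \cite{Zh}. Without symmetry, blow-up does occur under smooth forcing; see \cite{LR}, which also reports an announcement of unforced Type I blow-up.

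The results closest to ours concern particular Type II scenarios. Seregin \cite{Ser24} reduces some of them to Liouville theorems for the Euler equations. Constantin, Ignatova and Vicol prove regularity under bounds on the velocity and its derivatives at an Euler length \cite{CIV1}, and under anisotropic bounds \cite{CIV2}. Their hypotheses are of a different kind, and Theorem \ref{main} does not contain their results. In the Euler scaling the time $-t$ is comparable to the {\it turnover time} $\ell^2/m$. Here the core may persist for arbitrarily many turnover times.

Hou \cite{Hou} has computed a nearly self-similar collapse in a symmetry class where $v_r$ is even in $z$. In that class, if $\xi\to0$ and $\ell\to0$, then \eqref{lower} holds also at $-a(t)$, and \eqref{upper} forces $|\xi|\le Cm^h\ell$. So \eqref{center} is automatic for large $m$. The proof of Theorem \ref{main} is local, and it shows that such a collapse cannot reach a singularity while \eqref{upper} and \eqref{lower} remain valid.

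The proof compares two time scales. Put $\beta=1/(1+\al)$, so that $\sigma=2-3\beta$. The core has meridional circulation of order $m$, and this circulation must be produced by the swirl. In Section \ref{sec:circ} we show that the swirl decays inside the radius $\ell m^{-\beta}$, and that
\begin{equation}\label{rate}
\text{circulation is produced at a rate at most } Cm^{3\beta}\ell^{-2}.
\end{equation}
Building the core therefore takes about $m^\sigma$ turnover times. In Section \ref{sec:main} we show that a core confined by \eqref{center} survives for only about $m^{\kappa}$ turnover times, when $h=0$. The reason is that the axial moment of the vorticity increases, up to errors which are small when $m$ is large.

For flows without swirl this monotonicity is known. It underlies the estimate of Chae and Imanuvilov \cite{CI}, and it was used by Jiu and Xin \cite{JX} and by Choi and Jeong \cite{CJ}. The $L^1$ estimate for $\om_\theta/r$, with its absorption term on the axis, is also known in that case \cite{GS}. The new point is to run the two estimates against each other in the presence of swirl, with errors that are smaller by a power of $m$.

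\section{Proof of main theorem}\label{sec:main}

In this section we prove Theorem \ref{main}, assuming the precise form of \eqref{rate} given in Theorem \ref{key}. We then prove Corollary \ref{cor} and Theorem \ref{smooth}.

\subsection{Preliminary estimates}

Write
\[
b=v_re_r+v_ze_z,\qquad \om=\pd_zv_r-\pd_rv_z,\qquad \Om=\om/r,\qquad \Ga=rv_\theta .
\]
Then $\div b=0$ and $\curl b=\om e_\theta$. For $t<0$ the functions $\Om$ and $\Ga/r^2$ are smooth on $\R^3$, and
\begin{align}
L\Ga:=\Big(\pd_t+b\cdot\nb-\Delta+\frac2r\pd_r\Big)\Ga&=0,\label{eqGa}\\
\Big(\pd_t+b\cdot\nb-\Delta-\frac2r\pd_r\Big)\Om&=\frac{\pd_z(\Ga^2)}{r^4}.\label{eqOm}
\end{align}
By the maximum principle \cite{CL}, $|\Ga|\le\Ga_*:=\|\Ga(\cdot,-T_0)\|_{L^\infty}$. The constants $C,c>0$ below may depend on $\al,h,\kappa,\eta,\Ga_*$ and the initial energy, but not on time. From \eqref{exponents},
\[
\tfrac12\le\beta<\tfrac23,\qquad \kappa+3h<\tfrac12,\qquad h<\tfrac1{10}.
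\]

We use the following local form of the Type I theorem, due to Seregin and \v Sver\'ak \cite{SS}.

\begin{lemma}\label{SSlem}
Let $(v,p)$ be an axisymmetric solution of \eqref{nse} in $Q=B_R\times(-R^2,0)$ with $v\in L^3(Q)$ and $p\in L^{3/2}(Q)$. Suppose $v$ is bounded in $Q\cap\{t<-\e\}$ for each $\e>0$, and $|v|\le C/r$ in $Q$. Then the origin is regular.
\end{lemma}

Since $\rho\ge r$, this proves Theorem \ref{main} when $m$ is bounded. We therefore assume that $m(t)\to\infty$, and we derive a contradiction. By \eqref{lower}, the Cauchy-Schwarz inequality and the energy inequality,
\begin{equation}\label{energy}
m^{2-2h}\ell\le C .
\end{equation}
Hence $m\ell\to0$, and $\xi\to0$ by \eqref{center}.

Theorem \ref{key} now applies, and we record its conclusions. For a time $t_0$ close to $0$ put
\begin{equation}\label{t1}
m_0=m(t_0),\quad \ell_0=\ell(t_0),\quad R_0=C_1m_0\ell_0,\quad t_1=\inf\{t:\ell(t)<R_0\},
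\end{equation}
where $C_1\ge4$ is an absolute constant. Then $t_1\le t_0$, and $t_1\to0$ as $t_0\to0$. Define
\begin{equation}\label{N}
\begin{split}
N(t_0)={}&\int_{B_{1/2}}\big(|\Om(x,t_0)|-\ell_0^{-3}\big)_+\,dx\\
&+\int_{t_1}^{t_0}\!\int_{|z|<1/2}\big(|\Om|-\ell_0^{-3}\big)_+\Big|_{r=0}\,dz\,dt .
\end{split}
\end{equation}
For $t_0$ and $t$ close to $0$ and $R\le1/4$, we have
\begin{gather}
N(t_0)\le Cm_0^\beta+C\int_{t_1}^{t_0}\frac{m^{3\beta}}{\ell^2}\,dt,\label{budget}\\
\int_{B(a(t),R)}\frac{v_\theta^2}{r^2}\,dx\le C\,\frac{m^{2\beta}}{\ell}\log\Big(2+\frac R\ell\Big).\label{swirl}
\end{gather}

\subsection{Circulation of the core}

\begin{lemma}\label{lowlem}
For $t_0$ close to $0$ we have $N(t_0)\ge c\,m_0^{1-h}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{BS} to $b(\cdot,t_0)$, with center $a=a(t_0)$ and $R=m_0^\kappa\ell_0$. Since $|\curl b|=r|\Om|$ and $r\le|x-a|$, the hypotheses \eqref{upper} and \eqref{lower} give
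\begin{equation}\label{BSuse}
\eta\,m_0^{1-h}\ell_0^2\le C\ell_0^3\int_{B(a,2R)}\frac{|\Om|}{|x-a|+\ell_0}\,dx+C\ell_0^3\,\frac{m_0}R .
\end{equation}
Using $|\Om|\le\ell_0^{-3}+(|\Om|-\ell_0^{-3})_+$ and dividing by $\ell_0^2$, we get
\[
\eta\,m_0^{1-h}\le CN(t_0)+Cm_0^{2\kappa}+Cm_0^{1-\kappa}.
\]
The last two terms are $o(m_0^{1-h})$, because $2\kappa+h<1$ and $\kappa>h$.
\end{proof}

\subsection{The axial moment of the vorticity}

In this subsection and the next, double integrals are taken over the half plane $r>0$ with respect to $dr\,dz$. Subscripts on the test functions $\chi$ and $f$ denote derivatives.

\begin{lemma}\label{morawetz}
Let $\chi(r,z)$ be smooth and compactly supported in $\{r\ge0\}$, with $\chi_r=0$ near $r=0$. Then
\begin{equation}\label{identity}
\begin{split}
\frac d{dt}\iint\chi\om={}&\iint\chi_z\,\frac{v_r^2-v_\theta^2}r+\int\Big(\frac12\chi_zv_z^2-2\chi\Om\Big)\Big|_{r=0}dz\\
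&+\iint\Big[\chi_{rz}(v_z^2-v_r^2)+\Big(\chi_{rr}-\frac{\chi_r}r-\chi_{zz}\Big)v_rv_z\Big]\\
&+\iint\Big(\chi_{rr}-\frac{\chi_r}r+\chi_{zz}\Big)\om .
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $\pd_rv_r+\pd_zv_z=-v_r/r$, the vorticity equation can be written as
\[
\pd_t\om+\pd_r(v_r\om)+\pd_z(v_z\om)=\frac{\pd_z(v_\theta^2)}r+\pd_r\Big(\frac1r\pd_r(r\om)\Big)+\pd_z^2\om .
\]
The same relation gives
\begin{align*}
v_z\om&=\pd_z(v_rv_z)+\tfrac12\pd_r(v_r^2-v_z^2)+v_r^2/r,\\
v_r\om&=\tfrac12\pd_z(v_r^2-v_z^2)-\pd_r(v_rv_z)-v_rv_z/r .
\end{align*}
Multiply the equation by $\chi$ and integrate by parts. Insert the last two formulas in $\iint(\chi_rv_r+\chi_zv_z)\om$ and integrate by parts once more. The boundary terms are evaluated from $v_r=\om=0$ and $r^{-1}\pd_r(r\om)=2\Om$ at $r=0$.
\end{proof}

Where $\chi=z$, the second and third lines of \eqref{identity} vanish, and $b$ enters the quadratic terms with a positive sign. We shall also use the elementary formula
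\begin{equation}\label{parts}
\iint f\om=\iint(f_rv_z-f_zv_r)+\int fv_z\big|_{r=0}\,dz ,
\end{equation}
valid for smooth $f$ with compact support in $\{r\ge0\}$.

\subsection{Lifetime of the core}

\begin{lemma}\label{life}
Let $s<t_0$ be close to $0$, with $m_0\le2m(s)$ and $\ell(s)\le2\ell_0$. Then
\begin{equation}\label{lifeeq}
\frac{t_0-s}{\ell_0^2}\le Cm_0^{\kappa+2h-2}\big(m_0\log m_0+N(t_0)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $R=8m_0^\kappa\ell_0$, which tends to zero with $t_0$. Fix a smooth even function $\phi$, with $0\le\phi\le1$, which equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put
\[
\chi=z\,\phi(r/R)\,\phi(z/R),\qquad M(t)=\iint\chi\om,\qquad K=\{r\le R,\ |z|\le R\}.
\]
Then $\chi=z$ on $K$, $|\chi|\le2R$, and $|\nb^j\chi|\le CR^{1-j}$. For $t\in[s,t_0]$, \eqref{center} gives $|\xi|\le R/4$, and we also have $\ell\le R/4$. So the core lies in $K$, and $\rho\ge R/2$ outside $K$. We estimate the terms of \eqref{identity} for such $t$.

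The terms $\chi_zv_r^2/r$ and $\chi_zv_z^2$ are nonnegative on $K$. By \eqref{lower} and the Cauchy-Schwarz inequality,
\[
\iint_K\frac{v_r^2}r\ge\frac1{2\pi\ell^2}\int_{B(a,\ell)}v_r^2\,dx\ge c\,\frac{m_0^{2-2h}}{\ell_0}.
\]
Outside $K$ we have $|v|\le Cm_0/R$ and $|v_r|\le C(m_0/R)(r/R)^\al$ on the support of $\chi$. Hence the remaining parts of these two terms, and the whole second line of \eqref{identity}, are bounded by $Cm_0^2/R$.

For the third line we use \eqref{parts} with $f=\chi_{rr}-\chi_r/r+\chi_{zz}$, which vanishes on $K$. This gives the bound $Cm_0/R$. By \eqref{swirl}, the term containing $v_\theta$ is bounded by $Cm_0^{2\beta}\ell_0^{-1}\log m_0$. Finally
\[
\Big|\int2\chi\Om\big|_{r=0}\,dz\Big|\le16R^2\ell_0^{-3}+4R\int_{|z|<1/2}\big(|\Om|-\ell_0^{-3}\big)_+\Big|_{r=0}dz .
\]

Apart from the last integral, the errors add up to at most
\[
\frac C{\ell_0}\big(m_0^{2-\kappa}+m_0^{2\beta}\log m_0+m_0^{2\kappa}\big).
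\]
This is $o(m_0^{2-2h}/\ell_0)$, since $\kappa>2h$, $2\beta<4/3$, $2\kappa<1$ and $h<1/10$. Note also that $t_1\le s$, because $\ell(s)\le2\ell_0<R_0$. Integrating over $[s,t_0]$, we obtain
\[
c\,\frac{m_0^{2-2h}}{\ell_0}(t_0-s)\le M(t_0)-M(s)+4R\,N(t_0).
\]
By \eqref{parts} and \eqref{upper}, for $t\in[s,t_0]$,
\[
|M(t)|\le C\iint_{\operatorname{supp}\chi}\frac{m_0}\rho+CR\int_{|z|<2R}\frac{m_0\,dz}{|z-\xi|+\ell_0}\le CRm_0\log m_0 .
\]
The last two inequalities give \eqref{lifeeq}.
\end{proof}

\subsection{Iteration argument}

The estimates \eqref{budget} and \eqref{lifeeq} depend on each other. We close them by dividing time into blocks.

Fix $t_*$ close to $0$. The integers $\lfloor\log_2m\rfloor$ and $\lfloor-\log_2\ell\rfloor$ are nondecreasing in $t$. They divide $[t_*,0)$ into consecutive intervals $I_1,I_2,\dots$, possibly reduced to points, on each of which both are constant. Each $I_j$ stays away from $t=0$, because $m\to\infty$. Define
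\[
m_j=\inf_{I_j}m,\qquad E_j=\int_{I_j}\frac{m^{3\beta}}{\ell^2}\,dt,\qquad A_j=\max_{i\le j}E_i<\infty .
\]
Here and below $j\ge1$, and $m_0$ still denotes $m(t_0)$.

Let $t_0\in I_j$ with $j$ large, so that $t_1>t_*$. On $(t_1,t_0]$ we have $1\le m\le m_0$ and $\ell_0\le\ell<C_1m_0\ell_0$. By monotonicity, this interval meets at most $C\log m_0$ of the blocks. Thus \eqref{budget} gives
\begin{equation}\label{NA}
N(t_0)\le C\big(m_j^\beta+A_j\log m_j\big).
\end{equation}

Put $\e=\sigma-\kappa-2h$. Then $\e>h$ by \eqref{exponents}, and $3\beta+\kappa+2h-2=-\e$. Lemma \ref{life} applies to any $s<t_0$ in $I_j$. Multiply \eqref{lifeeq} by $m_0^{3\beta}$, insert \eqref{NA}, and let $s$ and $t_0$ tend to the endpoints of $I_j$. The result is
\[
E_j\le Cm_j^{-\e}(\log m_j)(m_j+A_j).
\]
Choose $\e'\in(h,\e)$. There is $J$ such that
\[
E_j\le\tfrac12m_j^{1-\e'}+\tfrac12A_j\qquad\text{for }j\ge J .
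\]
Both $m_j$ and $A_j$ are nondecreasing, so taking the maximum over the indices up to $j$ gives
\[
A_j\le2A_J+m_j^{1-\e'} .
\]
Together with \eqref{NA} and Lemma \ref{lowlem}, this yields
\[
c\,m_j^{1-h}\le C\big(m_j^\beta+(A_J+m_j^{1-\e'})\log m_j\big)
\]
for all large $j$. Since $\beta<1-h$, $\e'>h$ and $m_j\to\infty$, this is a contradiction. Theorem \ref{main} is proved.

\subsection{Proof of Corollary \ref{cor}}

Suppose that $|\xi|\le Cm^\kappa\ell$ near $t=0$ for some $\kappa\in(0,\sigma)$. By Lemma \ref{SSlem}, $m\to\infty$. Since
\[
\|V(\cdot,t)\|_{L^2}^2=\frac{\|v(\cdot,t)\|_{L^2}^2}{m^2\ell}
\]
and $V$ does not accumulate at zero, $m^2\ell$ is bounded near $t=0$. Hence $\ell\to0$ and $\xi\to0$.

We claim that there are $\Lambda\ge1$ and $\eta>0$ such that
\begin{equation}\label{claim}
\int_{B_\Lambda}|V_r(y,t)|\,dy\ge\eta\qquad\text{for all $t$ close to $0$.}
\end{equation}
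Otherwise there are times $t_n\uparrow0$ with $\int_{B_n}|V_r(y,t_n)|\,dy\le1/n$. By \eqref{upper}, a subsequence of $V(\cdot,t_n)$ converges in distributions to a divergence free field $W$ with $|W|\le(1+|y|)^{-1}$ and $W_r=0$. Also $W_\theta=0$, because
\[
|V_\theta|\le\frac{\Ga_*}{m\,(y_1^2+y_2^2)^{1/2}} .
\]
Thus $\pd_zW_z=0$, and the decay forces $W=0$. This contradicts the hypothesis and proves \eqref{claim}.

We may increase $\Lambda$ so that $|\xi|\le\Lambda m^\kappa\ell$. Then $(\Lambda^2m,\Lambda\ell,\xi)$ is a frame, and it satisfies \eqref{upper} and \eqref{center}. By \eqref{claim} it satisfies \eqref{lower} with $h=0$ and the constant $\eta\Lambda^{-4}$. Theorem \ref{main}, applied on a shorter time interval, shows that the origin is regular. This is a contradiction.

\subsection{Proof of Theorem \ref{smooth}}

By Lemma \ref{SSlem} it is again enough to rule out $m\to\infty$. Assume this. Then \eqref{energy} holds with $h=0$, so $\ell\to0$. Use \eqref{BSuse} with $h=0$ and with $R$ equal to a large fixed multiple of $\ell$. It gives $\int_{B(a,2R)}|\Om|\ge cm$. By the H\"older and Sobolev inequalities,
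\begin{equation}\label{Omlow}
\|\Om\|_{L^2}^2\ge c\,m^2\ell^{-3},\qquad \|\nb\Om\|_{L^2}^2\ge c\,m^2\ell^{-5}.
\end{equation}

Fix $z$ and $t$, and let $d=|z-\xi|+\ell$. The function $g(s)=v_2(s,0,z,t)$ is odd and equals $v_\theta$ for $s>0$. It satisfies $|g(s)|\le\Ga_*/|s|$ and $|g'''|\le m/d^4$. Taylor's formula at the point $s=dm^{-1/4}$ gives $|g'(0)|\le Cm^{1/2}d^{-2}$. Using the same formula for smaller $s$, we find
\[
|v_\theta/r|\le C\min\{m^{1/2}d^{-2},\,r^{-2}\}.
\]
Hence $\|v_\theta/r\|_{L^4}^4\le Cm^{3/2}\ell^{-5}$. The energy estimate for \eqref{eqOm} reads
\[
\frac d{dt}\|\Om\|_{L^2}^2+\|\nb\Om\|_{L^2}^2\le\|v_\theta/r\|_{L^4}^4 .
\]
By the second bound in \eqref{Omlow}, $\|\Om\|_{L^2}$ decreases for $t$ close to $0$. By the first it tends to infinity. This contradiction proves Theorem \ref{smooth}.

\section{Circulation estimate for axisymmetric solutions}\label{sec:circ}

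We now prove the estimates used in Section \ref{sec:main}. Neither \eqref{lower} nor \eqref{center} is needed here.

\begin{theorem}\label{key}
Let $v$ be an axisymmetric strong solution of \eqref{nse}. Let \eqref{upper} hold with $1/2<\al\le1$, in a frame for which $m\ell\to0$ and $\xi\to0$ as $t\uparrow0$. There is an absolute constant $C_1\ge4$ such that, with the definitions \eqref{t1} and \eqref{N}, the estimates \eqref{budget} and \eqref{swirl} hold for all $t_0$ and $t$ close to $0$ and all $R\le1/4$. The constant $C$ depends only on $\al$ and $\Ga_*$.
\end{theorem}

The source term in \eqref{eqOm} involves $\pd_z\Ga$, on which we have made no assumption. We bound $\Ga$ by a barrier and recover $\nb\Ga$ from a weighted energy estimate. The truncation of $\Om$ at the level $\ell_0^{-3}$ removes both the initial data and the flux from large scales.

\subsection{Notation and local bounds}

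Throughout this section $t$ is so close to $0$ that $|\xi|\le1/8$ and $\ell\le\min\{1/8,T_0/4\}$, and $t>-T_0/2$. Fix a point $(\bar x,\bar t)$ with $\bar x\in B_{1/2}$, and let $\bar m,\bar\ell,\bar\rho$ be the values of $m,\ell,\rho$ there. Suppose that
\begin{equation}\label{nbhd}
|r-\bar r|^2+|z-\bar z|^2\le(\bar\rho/4)^2,\qquad \bar t-\frac{\bar\rho\,\bar\ell}{4\bar m}\le t\le\bar t .
\end{equation}
Then $x\in B_1$. By the definition of a frame, $m(t)\le\bar m$, $\ell(t)\ge\bar\ell$ and $|\xi(t)-\xi(\bar t)|\le\bar\rho/4$. It follows that $\rho(x,t)\ge\bar\rho/2$. So in the set \eqref{nbhd},
\begin{equation}\label{frozen}
|v|\le\frac{2\bar m}{\bar\rho},\qquad r|v_r|\le\bar m\Big(\frac{2r}{\bar\rho}\Big)^{1+\al}.
\end{equation}

\begin{lemma}\label{support}
If $C_1$ is a sufficiently large absolute constant, then $|\Om(x,t)|\le\ell_0^{-3}$ whenever $x\in B_{1/2}$, $t\le t_0$ and $\rho(x,t)\ge R_0$.
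\end{lemma}

\begin{proof}
Call the point $(\bar x,\bar t)$, and let
\[
\lambda=\min\Big\{\frac{\bar\rho}{4\bar m},\ \Big(\frac{\bar\rho\,\bar\ell}{4\bar m}\Big)^{1/2}\Big\}.
\]
By \eqref{frozen}, $|v|\le1/\lambda$ in $B(\bar x,\lambda)\times(\bar t-\lambda^2,\bar t\,]$. Since $|\Om|\le|\nb\curl v|$, Lemma \ref{serrin} gives $|\Om(\bar x,\bar t)|\le C\lambda^{-3}$ with an absolute constant $C$. Finally $\bar m\le m_0$, $\bar\ell\ge\ell_0$ and $\bar\rho\ge C_1m_0\ell_0$, so that $\lambda\ge\frac12\sqrt{C_1}\,\ell_0$.
\end{proof}

\subsection{A barrier for the swirl}

Set
\[
d=|z-\xi(t)|+\ell(t)\le\rho,\qquad \de(z,t)=m^{-\beta}(d\,\ell)^{1/2}.
\]

\begin{lemma}\label{barrier}
In $B_{1/2}$ we have $|\Ga|\le C\Ga_*\min\{1,(r/\de)^{7/4}\}$.
\end{lemma}

\begin{proof}
Fix $(\bar x,\bar t)$ as above and put $\bar\de=\frac1{32}\bar m^{-\beta}(\bar\rho\,\bar\ell)^{1/2}$. Since $|\Ga|\le\Ga_*$, we may assume that $\bar r<\bar\de$. Consider the set
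\[
D=\{0<r<\bar\de,\ |z-\bar z|<\bar\rho/8,\ \bar t-\bar\de^2<t\le\bar t\,\}.
\]
Because $2\beta\ge1$ and $\bar\ell\le\bar\rho$, it is contained in \eqref{nbhd}, and
\[
\bar\de^{-2}\ge1024\,\bar m/\bar\rho^{\,2}.
\]
Because $\beta(1+\al)=1$, \eqref{frozen} gives $r|v_r|\le1/16$ in $D$. Define
\[
w=8\Big(\frac r{\bar\de}\Big)^{7/4}+\frac{\bar t-t}{\bar\de^2}+\frac{64(z-\bar z)^2}{\bar\rho^{\,2}} .
\]
We have $Lr^q=q(2-q+rv_r)r^{q-2}$. Therefore, in $D$,
\[
Lw\ge8\cdot\frac74\cdot\frac3{16}\,\bar\de^{-2}-\bar\de^{-2}-\frac{32\bar m+128}{\bar\rho^{\,2}}>0 .
\]
On the axis $\Ga=0\le w$, and on the rest of the parabolic boundary of $D$ we have $w\ge1$. The maximum principle gives $|\Ga|\le\Ga_*w$ in $D$. At $(\bar x,\bar t)$ this is the assertion, since $32\bar\de\ge\de(\bar z,\bar t)$.
\end{proof}

Consequently, for $1\le s\le3$ and each fixed $z$ and $t$,
\begin{equation}\label{slice}
\int\Ga^2r^{-s-1}\,dr\le C\de^{-s}=Cm^{\beta s}(d\,\ell)^{-s/2},
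\end{equation}
where the integral is over those $r$ for which $x\in B_{1/2}$. Taking $s=2$ and integrating over $|z-\xi|<R$ proves \eqref{swirl}.

Taking $s=3$ and $s=2-\al$, and using \eqref{upper}, we obtain
\begin{equation}\label{bulk}
\begin{split}
\int_{B_{1/2}}\Big(\frac{\Ga^2}{r^5}+\frac{|v_r|\Ga^2}{r^4}\Big)dx
&\le C\int_\R\Big(\frac{m^{3\beta}}{(d\,\ell)^{3/2}}+\frac{m^{1+\beta(2-\al)}}{d^{1+\al}\ell^{2-\al}}\Big)dz\\
&\le C\,\frac{m^{3\beta}}{\ell^2}.
\end{split}
\end{equation}
Here we used $d\ge\ell$ and $1+\beta(2-\al)=3\beta$. Taking $s=1$ gives, for $R\le1/4$,
\begin{equation}\label{mass}
\int_{B(a,R)}\frac{\Ga^2}{r^3}\,dx\le Cm^\beta\Big(\frac R\ell\Big)^{1/2}.
\end{equation}

\subsection{Energy estimate}

Let $t_0$ be so close to $0$ that $R_0\le1/8$ and that the preceding estimates hold on an interval beginning before $t_1$.

\begin{lemma}\label{gradGa}
We have
\[
\int_{t_1}^{t_0}\!\int_{B(a(t),R_0)}\frac{|\nb\Ga|^2}{r^3}\,dx\,dt\le Cm_0^\beta+C\int_{t_1}^{t_0}\frac{m^{3\beta}}{\ell^2}\,dt .
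\]
\end{lemma}

\begin{proof}
Let $\zeta$ be a smooth radial cutoff which equals $1$ on $B_1$ and is supported in $B_2$. Put
\[
\varphi(x,t)=r^{-3}\zeta^2\big((x-a(t))/R_0\big).
\]
Multiply \eqref{eqGa} by $2\Ga\varphi$ and integrate. For $t<0$ we have $\Ga=O(r^2)$ and $\nb\Ga=O(r)$, so all integrals converge and there is no contribution from the axis. Thus, for almost every $t$,
\[
\frac d{dt}\int\Ga^2\varphi\,dx+2\int|\nb\Ga|^2\varphi\,dx=\int\Ga^2\Big(\pd_t+b\cdot\nb+\Delta+\frac2r\pd_r\Big)\varphi\,dx .
\]
On the support of $\varphi$ we have $r\le2R_0$ and $|b|+|\xi'|\le2m/\ell$. The right side is therefore at most
\[
C\int_{B(a,2R_0)}\Ga^2\Big(\frac1{r^5}+\frac{|v_r|}{r^4}+\frac m{\ell R_0\,r^3}\Big)dx .
\]
For $t>t_1$ we have $\ell<R_0$. By \eqref{bulk} and \eqref{mass}, the last expression is then bounded by
\[
C\,\frac{m^{3\beta}}{\ell^2}+C\,\frac{m^{1+\beta}}{\ell^{3/2}R_0^{1/2}}\le C\,\frac{m^{3\beta}}{\ell^2}.
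\]
For $t<t_1$ we have $\ell\ge R_0$, so \eqref{mass} gives $\int\Ga^2\varphi\le Cm_0^\beta$. By continuity this bound holds also at $t=t_1$. Integrating from $t_1$ to $t_0$ proves the lemma.
\end{proof}

\subsection{The truncated $L^1$ estimate}

Let $k=\ell_0^{-3}$. Let $G\ge0$ be a smooth, even and convex function which vanishes on $[-k,k]$ and satisfies $|G'|\le1$. By \eqref{eqOm},
\[
\Big(\pd_t+b\cdot\nb-\Delta-\frac2r\pd_r\Big)G(\Om)\le|G'(\Om)|\,\frac{2|\Ga||\pd_z\Ga|}{r^4}.
\]
By Lemma \ref{support}, for $t\le t_0$ the functions $G(\Om)$ and $G'(\Om)$ vanish in $B_{1/2}\setminus B(a(t),R_0)$. For $t<t_1$ they vanish in all of $B_{1/2}$, since then $\rho\ge\ell\ge R_0$. By continuity they vanish there at $t=t_1$ as well.

We integrate over $B_{1/2}\times(t_1,t_0)$. The transport term and the Laplacian integrate to zero, while
\[
-\int_{B_{1/2}}\frac2r\pd_rG(\Om)\,dx=4\pi\int_{|z|<1/2}G(\Om)\big|_{r=0}\,dz .
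\]
Letting $G$ increase to $(|\cdot|-k)_+$, we conclude that
\[
N(t_0)\le\int_{t_1}^{t_0}\!\int_{B(a(t),R_0)}\Big(\frac{|\nb\Ga|^2}{r^3}+\frac{\Ga^2}{r^5}\Big)dx\,dt .
\]
Lemma \ref{gradGa} and \eqref{bulk} now give \eqref{budget}. This completes the proof of Theorem \ref{key}.

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

We record two standard estimates.

\begin{lemma}\label{serrin}
Let $v$ be a smooth solution of \eqref{nse} with $|v|\le1/\lambda$ in $B(\bar x,\lambda)\times(\bar t-\lambda^2,\bar t\,]$. Then $|\nb\curl v(\bar x,\bar t)|\le C\lambda^{-3}$, where $C$ is an absolute constant.
\end{lemma}

This is Serrin's interior estimate \cite{Serrin}. No bound on the pressure is needed. Indeed, after scaling to $\lambda=1$, the interior Stokes estimate \cite[Lemma A.2]{CSTY} bounds $\nb v$ in every $L^q$ on a smaller cylinder in terms of $\sup|v|$ alone. The usual iteration between the vorticity equation and the div-curl system then bounds all spatial derivatives.

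\begin{lemma}\label{BS}
Let $b$ be smooth and divergence free, and let $0<\ell\le R/2$. Then
\[
\int_{B(a,\ell)}|b|\,dx\le C\ell^3\int_{B(a,2R)}\frac{|\curl b(y)|}{(|y-a|+\ell)^2}\,dy+C\ell^3\sup_{R\le|y-a|\le2R}|b(y)| .
\]
\end{lemma}

\begin{proof}
Let $\zeta$ equal $1$ on $B(a,R)$ and be supported in $B(a,2R)$, with $|\nb\zeta|\le C/R$. We have
\[
\zeta b=\curl(-\Delta)^{-1}(\zeta\curl b+\nb\zeta\times b)-\nb(-\Delta)^{-1}(\nb\zeta\cdot b).
\]
Hence, for $x\in B(a,\ell)$,
\[
|b(x)|\le C\int_{B(a,2R)}\frac{|\curl b(y)|}{|x-y|^2}\,dy+C\sup_{R\le|y-a|\le2R}|b(y)| .
\]
Integrate in $x$ and use $\int_{B(a,\ell)}|x-y|^{-2}dx\le C\ell^3(|y-a|+\ell)^{-2}$.
\end{proof}

\end{document}
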